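\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Transmutation over abelian groups and a bicharacter identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habbestad and Neshveyev showed that the bosonization of the transmutation of a Hopf $*$-algebra over a compact abelian group is a $2$-cocycle twist of a semidirect product. We give a short proof from the definitions. Transmutation, the smash product and the twist each rescale a graded $*$-algebra by a bicharacter, and the theorem holds because the third bicharacter is the product of the first two.
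\end{abstract}


\maketitle

\section*{Introduction}

Let $H$ be a Hopf $*$-algebra, $T$ a compact abelian group, and
\[ \pi\colon H\to\C[T] \]
a Hopf $*$-algebra map. Given a bicharacter $\beta$ of $\hat T$, Majid's \emph{transmutation}~\cite{Majid-bg} turns $H$ into a braided Hopf algebra $H_\beta$. The construction of Radford~\cite{Radford}, known in this context as \emph{bosonization}, then leads back to an ordinary Hopf algebra. The braided $SU_q(2)$ of~\cite{KMRW} is a basic example of a transmutation of this kind.

Habbestad and Neshveyev~\cite[Theorem~2.5]{HN} identified the bosonization of $H_\beta$ over $T/T_0$, for any cocentral subgroup $T_0$, with a cocycle twist in two ways. Their starting point is a theorem of Majid~\cite[Theorem~7.4.10]{Majid} on coquasitriangular Hopf algebras. They need an extension of it to Hopf algebra maps, \cite[Theorem~1.5]{HN}, for which they indicate that one can adapt Majid's argument or compute directly. From this they get the first isomorphism for trivial $T_0$. They then compare the involutions, restrict to subalgebras to treat general $T_0$, and finally deduce the second isomorphism.

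In this paper we go in the opposite direction and use neither Majid's theorem nor its extension. The second isomorphism is the identity map between two copies of the same coalgebra, so only the $*$-algebra structures have to be compared. Both are rescalings of the tensor product $\C[T/T_0]\otimes H$ by a bicharacter, and in such a rescaling the bicharacter determines the product and the involution simultaneously. What is left, for all $T_0$ at once, is the identity
\[
\overline{\beta(a,hc^{-1})}\,\beta(b,hc^{-1})=\beta(a^{-1}b,c^{-1})\,\beta(a^{-1}b,h).
\]
The first isomorphism differs from the second by a change of variables.

The tools are not new. Twisting bigraded Hopf algebras by scalars goes back to Artin, Schelter and Tate~\cite{AST}; see~\cite{MT} for recent applications and~\cite{AS} for twists of bosonizations by group cocycles. The change of variables is that of~\cite[Proposition~2.1]{HN}, and we reprove it. The description of the $*$-algebra $H_\beta$ as a rescaling of $H$ appears in~\cite[Section~2.2]{HN}, after the proof of the theorem, and for the product also in~\cite{Nguyen}. Our contribution is to see that, once the other two constructions are written in the same form, this description proves the theorem.

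Section~\ref{s1} fixes the definitions, and Section~\ref{s2} contains the theorem and its proof. Section~\ref{s3} is not needed for that proof. There we check, by the same method, that the objects in the statement satisfy the Hopf axioms, so that no outside result is required even for this, and we give an example.

\section{Generalities}\label{s1}

Algebras are unital and complex, and we use Sweedler's notation. Our conventions agree with those of~\cite{HN}. Throughout this section $G$ is a discrete abelian group. Bicharacters take values in $\T$.

\subsection{Graded \texorpdfstring{$*$}{*}-algebras}
Let $A$ be a $G$-graded $*$-algebra, so that $A_gA_h\subset A_{gh}$ and $A_g^*=A_{g^{-1}}$. Write $|x|$ for the degree of a homogeneous element $x$. For a bicharacter $\sigma$ of $G$ we abbreviate $\sigma(|x|,|y|)$ to $\sigma(x,y)$. The \emph{rescaling} $A^\sigma$ is the graded space $A$ with the product and involution
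\begin{equation}\label{eq:rescale}
x\cdot y=\sigma(x,y)\,xy,\qquad x^{\dagger}=\sigma(x,x)\,x^*.
\end{equation}
This is again a graded $*$-algebra. Indeed, associativity and $x^{\dagger\dagger}=x$ are clear, and both $(x\cdot y)^\dagger$ and $y^\dagger\cdot x^\dagger$ equal $\sigma(x,x)\sigma(y,y)\sigma(y,x)\,y^*x^*$. By definition,
\begin{equation}\label{eq:compose}
(A^\sigma)^\tau=A^{\sigma\tau}.
\end{equation}

The \emph{braided tensor product} $A\otimes_\beta B$ of $G$-graded $*$-algebras, for a bicharacter $\beta$ of $G$, is defined by
\[
(v\otimes x)(w\otimes y)=\beta(|x|,|w|)\,vw\otimes xy,\qquad (v\otimes x)^*=\beta(|x|,|v|)\,v^*\otimes x^*.
\]
Thus it is the rescaling of $A\otimes B$ by the bicharacter $(v\otimes x,w\otimes y)\mapsto\beta(|x|,|w|)$.

A \emph{braided Hopf $*$-algebra} over $(\C G,\beta)$ is a $G$-graded $*$-algebra $A$ with degree preserving maps $\Delta$, $\eps$, $S$ that satisfy the usual axioms, except that $\Delta$ is a $*$-homomorphism into $A\otimes_\beta A$. Its \emph{bosonization} $\C G\# A$ is the $*$-algebra $\C G\otimes_\beta A$ with the coalgebra structure
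\begin{equation}\label{eq:cosmash}
\Delta(g\# x)=(g\# x_{(1)})\otimes(g|x_{(1)}|\# x_{(2)}),\qquad \eps(g\# x)=\eps(x),
\end{equation}
where the legs of $\Delta(x)$ are chosen to be homogeneous. Note that~\eqref{eq:cosmash} involves neither $\beta$ nor the product of $A$.

\subsection{Twisting}
Let $B$ be a Hopf $*$-algebra and $p\colon B\to\C G$ a Hopf $*$-algebra map. The coactions $(p\otimes\iota)\Delta$ and $(\iota\otimes p)\Delta$ are commuting $*$-homomorphisms. They make $B$ a $(G\times G)$-graded $*$-algebra, with $x\in B_{a,b}$ if and only if
\begin{equation}\label{eq:bidegree}
p(x_{(1)})\otimes x_{(2)}\otimes p(x_{(3)})=a\otimes x\otimes b.
\end{equation}
For such $x$, the counit axiom and coassociativity give
\begin{equation}\label{eq:homogeneous}
p(x)=\eps(x)a=\eps(x)b,\qquad \Delta(x)=\sum_e x_{(1)}^{a,e}\otimes x_{(2)}^{e,b}\in\bigoplus_e B_{a,e}\otimes B_{e,b}.
\end{equation}

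A bicharacter $J$ of $G$, extended linearly and composed with $p\otimes p$, is a unitary Hopf $2$-cocycle on $B$, which we also denote by $J$. Put $u(x)=J(x_{(1)},S(x_{(2)}))$. The \emph{twist} ${}_JB_{J^{-1}}$ is the coalgebra $B$ with the product and involution
\[
x\star y=J(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}\,J^{-1}(x_{(3)},y_{(3)}),\qquad
x^{*_J}=u^{-1}(S(x_{(1)})^*)\,x_{(2)}^*\,u(S(x_{(3)})^*),
\]
where the inverses are taken with respect to convolution.

\begin{lemma}\label{lem:twist}
As a $*$-algebra, ${}_JB_{J^{-1}}$ is the rescaling of $B$ by
\[
\sigma(x,y)=J(a,c)\,\overline{J(b,d)},\qquad x\in B_{a,b},\ y\in B_{c,d}.
\]
\end{lemma}

\begin{proof}
The functionals $J^{\pm1}$ and $u^{\pm1}$ factor through $p$, so by~\eqref{eq:bidegree} we may replace the outer legs of $x$ by $a,b$ and those of $y$ by $c,d$. This gives $x\star y=\sigma(x,y)xy$. For $g\in G$ we have $S(g)^*=g$ and $u(g)=J(g,g^{-1})=\overline{J(g,g)}$. Hence $x^{*_J}=J(a,a)\overline{J(b,b)}\,x^*=\sigma(x,x)x^*$.
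\end{proof}

\section{Bosonization as a cocycle twist}\label{s2}

Fix a Hopf $*$-algebra $H$, a compact abelian group $T$, a Hopf $*$-algebra map $\pi\colon H\to\C[T]=\C\hat T$ and a bicharacter $\beta$ of $\hat T$. We give $H$ the bigrading defined by $\pi$. In this section $x$ and $y$ always denote homogeneous elements,
\[
x\in H_{a,b},\qquad y\in H_{c,d}.
\]

\subsection{Three Hopf algebras}
The adjoint coaction $x\mapsto x_{(2)}\otimes\pi(S(x_{(1)})x_{(3)})$ assigns to $x$ the degree $|x|=a^{-1}b$. The \emph{transmutation} $H_\beta$ is the coalgebra $H$ with this grading and with the product and involution
\begin{equation}\label{eq:transmutation}
x\cdot_\beta y=\beta(a^{-1}b,c^{-1})\,xy,\qquad x^{*_\beta}=\beta(a^{-1}b,a^{-1})\,x^*.
\end{equation}
The product is Majid's $x_{(2)}y_{(3)}R(x_{(3)},S(y_{(1)}))R(x_{(1)},y_{(2)})$ for $R=\beta\circ(\pi\otimes\pi)$, and the involution is the one introduced in~\cite{HN}. Comparing with~\eqref{eq:rescale}, we see that $H_\beta$ is the rescaling of $H$ by $(x,y)\mapsto\beta(a^{-1}b,c^{-1})$.

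Let $T_0\subset T$ be a closed subgroup and $\Lambda\subset\hat T$ its annihilator, so that $\C[T/T_0]=\C\Lambda$. Assume that $T_0$ is \emph{$H$-cocentral}, which means that $H_{a,b}=0$ unless $a^{-1}b\in\Lambda$. Then $H_\beta$ is graded by~$\Lambda$, and we can form the following three objects.

\begin{itemize}
\item[(i)] The bosonization $\C[T/T_0]\# H_\beta$.
\item[(ii)] The semidirect product $\C[T/T_0]\ltimes H$, which is the case $\beta=1$ of~(i). It is the tensor product $*$-algebra with the coalgebra structure~\eqref{eq:cosmash}.
\item[(iii)] The Hopf $*$-subalgebra $(\C[T]\otimes H)^{\Delta(T_0)}$ of $\C[T]\otimes H$ consisting of the elements invariant under translations by the diagonal subgroup $\Delta(T_0)\subset T\times T$. For $s\in\hat T$, this subgroup acts on $s\otimes x$ from the two sides by the characters $sa$ and $sb$, which agree on $T_0$. So the subalgebra is spanned by the elements $s\otimes x$ with $sa\in\Lambda$, or equivalently, $sb\in\Lambda$.
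\end{itemize}
Bicharacters of $\hat T\times\hat T$ define cocycles on (ii) and (iii) through the map $\iota\otimes\pi$ into $\C[T\times T]$.

\subsection{The isomorphisms}

\begin{theorem}[{\cite[Theorem~2.5]{HN}}]\label{thm:main}
Define bicharacters $J_1$ and $J_2$ of $\hat T\times\hat T$ by
\[
J_1((g,a),(h,c))=\overline{\beta(a,h)},\qquad J_2((g,a),(h,c))=\overline{\beta(a,hc^{-1})}.
\]
For every $H$-cocentral closed subgroup $T_0\subset T$, the maps
\begin{align*}
{}_{J_1}((\C[T]\otimes H)^{\Delta(T_0)})_{J_1^{-1}}&\to\C[T/T_0]\# H_\beta,& s\otimes x&\mapsto s\pi(x_{(1)})\# x_{(2)},\\
{}_{J_2}(\C[T/T_0]\ltimes H)_{J_2^{-1}}&\to\C[T/T_0]\# H_\beta,& g\otimes x&\mapsto g\# x,
\end{align*}
are isomorphisms of Hopf $*$-algebras.
\end{theorem}

\begin{proof}
Antipodes are unique, so it suffices to compare the coalgebra and $*$-algebra structures.

We first reduce to the second map. By (iii), the formula
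\[
\Theta(s\otimes x)=s\pi(x_{(1)})\otimes x_{(2)}=sa\otimes x
\]
defines a linear bijection $(\C[T]\otimes H)^{\Delta(T_0)}\to\C[T/T_0]\ltimes H$. It is a $*$-homomorphism, since $xy\in H_{ac,bd}$ and $x^*\in H_{a^{-1},b^{-1}}$. It preserves the counit, and by~\eqref{eq:cosmash},
\[
\Delta(sa\otimes x)=\sum_e(sa\otimes x_{(1)}^{a,e})\otimes(se\otimes x_{(2)}^{e,b})=(\Theta\otimes\Theta)\Delta(s\otimes x).
\]
Let $\theta$ be the automorphism $(s,a)\mapsto(sa,a)$ of $\hat T\times\hat T$. Since $\pi(x)=\eps(x)a$, we have $(\iota\otimes\pi)\Theta=\theta(\iota\otimes\pi)$. (In particular, (ii) is a Hopf $*$-algebra and $\iota\otimes\pi$ is a Hopf $*$-algebra map on it.) As $J_2\circ(\theta\times\theta)=J_1$, the map $\Theta$ is also an isomorphism between the two twists. The first map of the theorem is $\Theta$ followed by the second.

The source and target of the second map are the same coalgebra, given by~\eqref{eq:cosmash}. The element $s\otimes x$ has bidegree $((s,a),(s,b))$. Applying $\Theta$ with $s=ga^{-1}$, we see that $g\otimes x\in\C[T/T_0]\ltimes H$ has bidegree $((g,a),(ga^{-1}b,b))$. By Lemma~\ref{lem:twist}, the source is therefore the rescaling of the $*$-algebra $\C[T/T_0]\otimes H$ by
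\begin{equation}\label{eq:key}
\begin{split}
\sigma(g\otimes x,h\otimes y)&=J_2((g,a),(h,c))\,\overline{J_2((ga^{-1}b,b),(hc^{-1}d,d))}\\
&=\overline{\beta(a,hc^{-1})}\,\beta(b,hc^{-1})\\
&=\beta(a^{-1}b,c^{-1})\,\beta(a^{-1}b,h).
\end{split}
\end{equation}
Rescaling by the first factor in the last line turns $\C[T/T_0]\otimes H$ into $\C[T/T_0]\otimes H_\beta$. Rescaling the result by the second factor, which is $\beta(|x|,h)$, gives $\C[T/T_0]\otimes_\beta H_\beta$. By~\eqref{eq:compose}, the source and target are the same $*$-algebra.
\end{proof}

\section{Complements: the Hopf axioms and an example}\label{s3}

\subsection{The axioms}
The statement of Theorem~\ref{thm:main} presupposes that twists and transmutations satisfy the Hopf axioms. This is known, see~\cite{Doi}, \cite{Majid-bg} and, for the involutions, \cite{HN}. For completeness we include a verification.

\begin{proposition}
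\begin{itemize}
\item[1)] In the setting of Lemma~\ref{lem:twist}, ${}_JB_{J^{-1}}$ is a Hopf $*$-algebra with antipode $S'(x)=\overline{J(a,a)}J(b,b)S(x)$ for $x\in B_{a,b}$.
\item[2)] In the setting of Section~\ref{s2}, $H_\beta$ is a braided Hopf $*$-algebra over $(\C[T/T_0],\beta)$ with antipode $S'(x)=\beta(a^{-1}b,b)S(x)$ for $x\in H_{a,b}$.
\end{itemize}
\end{proposition}

\begin{proof}
In each case we have a rescaling by a bicharacter $\sigma$, hence a $*$-algebra, and the coalgebra is unchanged. Take $x$ and $y$ of bidegrees $(a,b)$ and $(c,d)$. The counit vanishes on $x$ unless $a=b$, and $\sigma(x,y)=1$ if $a=b$ and $c=d$. So $\eps$ is still a $*$-homomorphism.

The target of $\Delta$ is a rescaling of the original tensor square. Its bicharacter, evaluated on $x_{(1)}^{a,e}\otimes x_{(2)}^{e,b}$ and $y_{(1)}^{c,f}\otimes y_{(2)}^{f,d}$, is in the two cases
\begin{align*}
J(a,c)\overline{J(e,f)}\cdot J(e,f)\overline{J(b,d)}&=J(a,c)\overline{J(b,d)},\\
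\beta(a^{-1}e,c^{-1})\,\beta(e^{-1}b,f^{-1})\,\beta(e^{-1}b,c^{-1}f)&=\beta(a^{-1}b,c^{-1}).
\end{align*}
Both values equal $\sigma(x,y)$, so $\Delta$ is still multiplicative. Taking $y=x$ and $f=e$ shows that it still preserves the involution.

Since $S$ reverses the coproduct, it maps bidegree $(a,b)$ to $(b^{-1},a^{-1})$. It follows that the new products $S'(x_{(1)}^{a,e})\cdot x_{(2)}^{e,b}$ and $x_{(1)}^{a,e}\cdot S'(x_{(2)}^{e,b})$ are scalar multiples of the corresponding old products with $S$ in place of $S'$. The scalars are $J(a,a^{-1}b)$ and $J(a^{-1}b,b)$ in case~1), and $1$ and $\beta(a^{-1}b,b)$ in case~2). They do not depend on $e$ and equal $1$ if $a=b$. Summing over $e$, we get $\eps(x)1$ each time.

Finally, in case 2) the product, $\Delta$, $\eps$ and $S'$ preserve the degree $a^{-1}b$, and the involution inverts it.
\end{proof}

The proof of Theorem~\ref{thm:main} matched the structure maps of $\C[T/T_0]\# H_\beta$ with those of a twist without using any axioms for the former. By part~1), it therefore also shows that this bosonization is a Hopf $*$-algebra, independently of~\cite{Radford}.

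\subsection{Braided \texorpdfstring{$SU_q(2)$}{SUq(2)}}
Relations in a bosonization can be read off from~\eqref{eq:key}.

\begin{example}
Let $H=\C[SU_q(2)]$, $q>0$, with the standard generators satisfying $\alpha\gamma=q\gamma\alpha$. Restriction to the maximal torus, with $\C[\T]=\C[z,z^{-1}]$, gives $\alpha\in H_{z,z}$ and $\gamma\in H_{z^{-1},z}$. Take $\beta(z^m,z^n)=\lambda^{-mn}$ for some $\lambda\in\T$, and $T_0=\{\pm1\}$, so that $\Lambda$ is generated by $w=z^2$. We view $\alpha$, $\gamma$ and $w$ as elements of $\C\Lambda\otimes H$. By~\eqref{eq:key}, we have $\sigma(\alpha,\cdot)=\sigma(w,\cdot)=1$ and
\[
\sigma(\gamma,\alpha)=\lambda^2,\qquad\sigma(\gamma,w)=\lambda^{-4},\qquad\sigma(\gamma,\gamma)=\lambda^{-2}.
\]
Hence, in the bosonization,
\[
\alpha\star\gamma=q\lambda^{-2}\,\gamma\star\alpha,\qquad w\star\gamma=\lambda^4\,\gamma\star w,\qquad\gamma^{*_{J_2}}=\lambda^{-2}\gamma^*,
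\]
in agreement with~\cite[Section~3.1]{HN}.\hfill$\diamond$
\end{example}

\end{document}
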